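\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title{Mader's $\mathcal{S}$-Path Packing via Ordinary Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $G$ be an undirected graph with $n$ vertices, $m$ edges, and $k$ terminals that are divided into blocks.
  Mader's $\cS$-path packing problem asks for as many vertex-disjoint paths as possible, each joining terminals of different blocks.
  Iwata and Kinoshita (2024) solved it deterministically in $O(mnk)$ time by speeding up the Gabow--Stallmann algorithm for linear matroid parity.

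  We give a short proof of this bound that needs neither matroids nor linear algebra.
  Coloring the vertices by blocks turns the search for a better packing into an ordinary matching problem, and the Gallai--Edmonds decomposition tells us which vertex to relabel when that search fails.
  After at most two changes per vertex, we have a larger packing or a certificate of optimality.
  The algorithm uses linear space.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider an undirected graph $G=(V,E)$, a set $T\subseteq V$ of \textit{terminals}, and a partition $\cS$ of $T$ into \textit{blocks}.
Put $n=|V|$, $m=|E|$, and $k=|T|$.
An \textit{$\cS$-path} joins two terminals of different blocks and has no terminal in its interior.
A \textit{packing} is a family of vertex-disjoint $\cS$-paths, and Mader's $\cS$-path packing problem asks for a largest one.

Gallai~\cite{gallai} reduced the case of singleton blocks to matching, and Mader~\cite{mader} proved a min-max theorem for the general case.
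Lov\'asz~\cite{lovasz} obtained a polynomial-time algorithm through matroid matching.
With the linear representation in~\cite{schrijver-book}, the linear matroid parity algorithm of Gabow and Stallmann~\cite{gs} applies.
Iwata and Kinoshita~\cite{ik} accelerated this application and proved the following theorem.

\begin{theorem}\label{thm:main}
  A maximum packing of $\cS$-paths can be computed deterministically in $O(mnk)$ time.
\end{theorem}

Their proof represents the instance over a finite field, characterizes the independent sets and bases of the representation, and shows how to compute an $O(m)\times O(n)$ dependence matrix quickly.
The augmentation itself is left to the Gabow--Stallmann search, adapted to a different choice of auxiliary vectors.

We prove Theorem~\ref{thm:main} without any of these ingredients.
We use only two textbook facts about matchings: the Gallai--Edmonds theorem, and the linear running time of one search of Edmonds' algorithm.
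The idea is to color the vertices by blocks and to allow only paths that change color exactly once.
Packing such paths is a matching problem.
If the coloring is a poor one, we change a single vertex, in such a way that the part of the graph reached by the matching search does not shrink.
The time bound is that of~\cite{ik}, while the space drops from $O(mn)$ to $O(m+n)$.

\subsection{Related work}

\paragraph{Algebraic algorithms}
Cheung, Lau, and Leung~\cite{cll} solve the problem in randomized $O(n^\omega)$ time, where $\omega$ is the exponent of matrix multiplication.
The recent deterministic algorithm of Hamada and Iwata~\cite{hi} for linear matroid parity gives $O(mn^2)$ time with fast matrix multiplication.
It builds on the Gabow--Stallmann search as well.

\paragraph{Combinatorial algorithms}
Chudnovsky, Cunningham, and Geelen~\cite{ccg} and Pap~\cite{pap} gave combinatorial algorithms for more general path packing problems; the former takes $O(n^5)$ time.
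Classifying vertices by the labels with which they can be reached is central to~\cite{ccg} and to the structure theorem of Seb\H{o} and Szeg\H{o}~\cite{ss}.
Our colors are modeled on this classification.

\paragraph{Reductions to matching}
Doubling the non-terminals to obtain a matching problem is Gallai's idea~\cite{gallai}, and our hubs are his gadget restricted to three neighbors.
Our colored vertices are split into an entrance and an exit, as in the usual reduction of Menger's problem to bipartite matching and in Kriesell's directed version of Gallai's theorem~\cite{kriesell}.
Schrijver~\cite{schrijver-short} derived Mader's theorem from Gallai's by an induction that modifies the blocks, without an efficient algorithm.
Measuring the progress of local changes by the growth of the Gallai--Edmonds set $D$ is an idea from Geelen's algebraic matching algorithm~\cite{geelen}; see also~\cite{lp}.
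What we add is the pair of relabeling rules in Section~\ref{sec:algo} and their analysis.

\section{Reduction to matching}\label{sec:reduce}

We may assume that $k\ge1$ and that $G$ has no isolated vertex, so $n\le 2m$.

A \textit{labeling} declares some non-terminals to be \textit{hubs} and gives every other vertex $v$ a \textit{color} $c(v)\in\cS$.
The color of a terminal is always its own block.
For each hub, the labeling also specifies three \textit{ports}, which are colored neighbors of the hub with three different colors.

The \textit{auxiliary graph} $H$ of a labeling has a \textit{node} $v^+$ for every $v\in V$ and a node $v^-$ for every $v\in V\setminus T$.
Its edges are:
\begin{enumerate}[label={\rm (E\arabic*)}]
  \item\label{e:idle} the \textit{idle edge} $v^+v^-$, for every non-terminal $v$;
  \item\label{e:same} $u^+v^-$, for every ordered pair of adjacent colored vertices $u,v$ with $c(u)=c(v)$ and $v\notin T$;
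  \item\label{e:diff} $u^+v^+$, for every pair of adjacent colored vertices $u,v$ with $c(u)\ne c(v)$;
  \item\label{e:hub} $u^+v^+$ and $u^+v^-$, for every hub $v$ and every port $u$ of $v$.
\end{enumerate}
Thus $H$ has $O(m)$ nodes and edges.
The next two lemmas translate between packings and matchings.

\begin{lemma}\label{lem:encode}
  From a packing of size $p$, one can construct in $O(m)$ time a labeling without hubs and a matching of size $n-k+p$ in its auxiliary graph.
\end{lemma}

\begin{proof}
  For each path $v_0v_1\cdots v_\ell$ of the packing, give the internal vertices the color $c(v_0)$, and take the edges $v_{i-1}^+v_i^-$ for $0<i<\ell$ together with $v_{\ell-1}^+v_\ell^+$.
  This is one edge more than the path has internal vertices.
  Color the remaining non-terminals arbitrarily and take their idle edges.
\end{proof}

\begin{lemma}\label{lem:decode}
  For any labeling, a matching $M$ of size $n-k+p$ in $H$ yields in $O(m)$ time a packing of size at least $p$.
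\end{lemma}

\begin{proof}
  The idle edges form a matching $I$ of size $n-k$ that misses exactly the nodes of terminals.
  Hence at least $p$ components of $M\mathbin{\triangle}I$ are $I$-augmenting paths.
  Each joins two terminal nodes and traverses the idle edge of every non-terminal it visits.
  So they project to disjoint paths of $G$ between terminals, with no terminal inside.

  Follow one of them from its end $t^+$.
  As long as its non-idle edges are of type~\ref{e:same}, it enters each vertex at the minus node and leaves at the plus node, and the color stays $c(t)$.
  Since it ends at a plus node, it eventually uses an edge of type~\ref{e:diff}, or crosses a hub from one port to another.
  Either way, it arrives at the plus node of a vertex whose color is not $c(t)$.
  From then on it leaves each vertex at the minus node, where all non-idle edges are of type~\ref{e:same}.
  The color therefore never changes again, and the projection is an $\cS$-path.
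\end{proof}

A single labeling need not capture all packings, but it can still bound their size.
For a node set $A$ of $H$, consider the Tutte--Berge expression
\begin{equation*}
  f(A)=|A|+\sum_{K}\left\lfloor |K|/2\right\rfloor,
\end{equation*}
where $K$ runs over the node sets of the components of $H-A$.
Call $A$ \textit{closed} if it contains both nodes of every hub, and if $v^+\in A$ implies $v^-\in A$ for every non-terminal $v$.

\begin{proposition}\label{prop:bound}
  If $A$ is closed, then every packing has size at most $f(A)-(n-k)$.
\end{proposition}

\begin{proof}
  Partition $V$ into
  \begin{equation*}
    X=\{v\in V\mid v^+\in A\},\qquad
    Z=\{v\in V\setminus T\mid v^+,v^-\notin A\},\qquad
    B=V\setminus(X\cup Z).
  \end{equation*}
  All hubs lie in $X$, and all terminals lie in $X\cup B$.
  The minus nodes in $A$ are exactly those of the non-terminals outside $Z$, so $|A|=|X|+(n-k)-|Z|$.
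  A component $K$ of $H-A$ consists of the plus nodes of a set $B_K\subseteq B$ and both nodes of some vertices of $Z$.
  It follows that
  \begin{equation}\label{eq:mader}
    f(A)-(n-k)=|X|+\sum_K\left\lfloor |B_K|/2\right\rfloor.
  \end{equation}

  It now suffices to show that an $\cS$-path avoiding $X$ contains two vertices of one set $B_K$.
  Its ends lie in $B$ and differ in color, so it has a subpath whose ends lie in $B$ and differ in color, and whose interior lies in $Z$.
  If this subpath is a single edge, the plus nodes of its ends are adjacent by~\ref{e:diff}.
  Otherwise each of its edges has the form $uv$ with $v\in Z$, and $u^+$ is adjacent to $v^-$ or $v^+$ by~\ref{e:same} or~\ref{e:diff}.
  In both cases the plus nodes of the whole subpath lie in one component of $H-A$.
\end{proof}

\section{Revisiting Edmonds' algorithm}\label{sec:revisit}

We state the two facts about matchings that we use.
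For an arbitrary graph $H$, let $D(H)$ be the set of nodes missed by some maximum matching, and let $A(H)$ be the set of nodes outside $D(H)$ with a neighbor in $D(H)$.
Given a matching $M$, an \textit{even path} is an $M$-alternating path of even length, possibly zero, that starts at a node missed by $M$.
Note that $M$ covers all its other nodes.

\begin{proposition}[Gallai--Edmonds; see {\cite[Section~3.2]{lp}}]\label{prop:ge}
  Every maximum matching $M$ of $H$ has the following properties.
  \begin{enumerate}[label={\rm (\alph*)}]
    \item\label{ge:path} A node belongs to $D(H)$ if and only if some even path ends at it.
    \item\label{ge:one} In each component of $H[D(H)]$, exactly one node is not matched by $M$ within that component.
    \item\label{ge:tight} $|M|=f(A(H))$.
  \end{enumerate}
\end{proposition}

\begin{proposition}[\cite{edmonds,gabow,gt}]\label{prop:search}
  Given a graph $H$ and a matching $M$, one can deterministically, in linear time and space, either find a matching of size $|M|+1$, or conclude that $M$ is maximum and compute $D(H)$.
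\end{proposition}

This is one search of Edmonds' algorithm, implemented with the Gabow--Tarjan set union structure on the usual unit-cost RAM.
When the search fails, $D(H)$ is its set of outer nodes.
One more search then gives a maximum matching that misses a prescribed node of $D(H)$: attach a pendant edge to that node, augment, and remove the pendant edge.

\section{Our algorithm}\label{sec:algo}

Algorithm~\ref{alg:main} works in \textit{phases}.
During a phase, it keeps a packing $\cP$ fixed and maintains a labeling together with a matching $M$ of size $n-k+|\cP|$ in the auxiliary graph $H$.
The phase ends as soon as $M$ is not maximum.
Until then, we write $D=D(H)$ and $A=A(H)$, and we call a vertex $v$ \textit{reached} if it is colored and $v^+\in D$.
In particular, hubs are unreached.

\begin{algorithm}[ht]
  \caption{Computing a maximum packing.}\label{alg:main}
  \begin{algorithmic}[1]
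    \State $\cP\gets\emptyset$
    \Loop\Comment{One phase.}
      \State Construct a labeling and a matching $M$ from $\cP$ by Lemma~\ref{lem:encode}.
      \While{$M$ is a maximum matching of the current auxiliary graph $H$}
        \If{some unreached non-terminal $v$ has $v^-\in D$}
          \State Apply Rule~I.
        \ElsIf{some non-terminal $v$ has $v^+\in A$ and $v^-\notin A$}
          \State Apply Rule~II.
        \Else
          \State \Return $\cP$
        \EndIf
      \EndWhile
      \State Augment $M$, and replace $\cP$ by the larger packing that Lemma~\ref{lem:decode} gives.
    \EndLoop
  \end{algorithmic}
\end{algorithm}

We describe the two rules next, and then prove the following.

\begin{proposition}\label{prop:correct}
  The packing returned by Algorithm~\ref{alg:main} is maximum.
\end{proposition}

\subsection{Relabeling a vertex}

At the start of every iteration of the while loop, we will have the invariant
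\begin{equation}\label{eq:inv}
  \text{every port is reached.}\tag{$*$}
\end{equation}
It holds when a phase begins, since there are no hubs.
Exchanging the two nodes of a hub is an automorphism of $H$, and by~\eqref{eq:inv} they have a neighbor in $D$.
Hence
\begin{equation}\label{eq:twins}
  \text{the two nodes of a hub are both in $D$ or both in $A$.}
\end{equation}

Each rule relabels one unreached non-terminal $v$.
By~\eqref{eq:inv}, $v$ is not a port, so the other hubs are unaffected and only edges at the nodes of $v$ change.
To \textit{recolor $v$ like $u$} means to make $v$ a colored vertex of color $c(u)$ \emph{and to exchange the names of its two nodes}; the matching $M$ stays attached to the nodes themselves.

\paragraph{Rule I}
Here $v$ is unreached and $v^-\in D$.
Replace $M$ by a maximum matching that misses $v^-$.
It covers $v^+$, since $v^+v^-$ is an edge.
We first arrange that the mate of $v^+$ is a plus node.

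Suppose that the mate is $w^-$.
As $v$ is not a port, the edge $v^+w^-$ is of type~\ref{e:same}.
So $v$ and $w$ have the same color, and $v^+\notin D$.
Exchanging $v^+w^-$ for $v^+v^-$ gives a maximum matching that misses $w^-$.
Moreover, $w$ is unreached.
Otherwise $v^-,w^+,w^-$ would be a path in $H[D]$, while $M$ misses $v^-$ and matches $w^-$ outside $D$, contrary to Proposition~\ref{prop:ge}\ref{ge:one}.
We can thus make this exchange and continue with $w$ in the role of $v$.
Each exchange adds an idle edge to $M$ and removes none, so there are at most $n$ of them.

In the end, $v$ is unreached, $M$ misses $v^-$, and $v^+u^+\in M$ for some vertex $u$.
Either $v$ is a hub with port $u$, or $u$ and $v$ have different colors.
\emph{Recolor $v$ like $u$.}

\paragraph{Rule II}
Here $v^+\in A$, $v^-\notin A$, and Rule~I does not apply.
By~\eqref{eq:twins}, $v$ is colored.
It is unreached, so $v^-\notin D$, and therefore $v^-$ has no neighbor in $D$.

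We claim that every neighbor of $v^+$ in $D$ is the plus node of a reached vertex whose color differs from $c(v)$.
Indeed, by~\eqref{eq:twins} and the failure of Rule~I, such a node belongs to a reached vertex $r$.
If $c(r)=c(v)$, then $r^+\in D$ would be adjacent to $v^-$.
So $c(r)\ne c(v)$, and the edge in question is of type~\ref{e:diff}, as claimed.

Choose a neighbor $r^+\in D$ of $v^+$, and replace $M$ by a maximum matching that misses $r^+$.
It covers $v^+$ and $v^-$, as neither is in $D$.
The mate of $v^+$ is in $D$, because $v^+$ could be matched to $r^+$ instead; by the claim, we can write it as $u^+$.
The mate of $v^-$ is then $w^+$ for some $w\neq v$ of color $c(v)$.
So $r$ and $u$ are reached, and neither has the color of $w$.
\emph{If $c(r)=c(u)$, recolor $v$ like $u$. Otherwise, make $v$ a hub with ports $r,u,w$.}

\subsection{Preserving the reached vertices}

\begin{lemma}\label{lem:keep}
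  After either rule, $M$ is a matching of the new auxiliary graph $H'$.
  If it is maximum in $H'$, then every reached vertex remains reached, the vertex recolored by Rule~I becomes reached, and~\eqref{eq:inv} holds again.
\end{lemma}

\begin{proof}
  Let $x$ and $y$ be the nodes that were named $v^+$ and $v^-$ just before $v$ was relabeled.
  Put $z=y$ for Rule~I and $z=r^+$ for Rule~II, so that $M$ misses $z$.
  The graph $H'$ contains $xu^+$ and $xz$, and for Rule~II also $yw^+$.
  For a new hub this is clear from~\ref{e:hub}.
  After a recoloring it follows from \ref{e:idle}--\ref{e:diff}, since $x$ is now the minus node, $y$ is the plus node, and $v$ has color $c(u)$.
  In particular, $M$ is a matching of $H'$.
  Assume that it is maximum.

  Let $q$ be a vertex that was reached; then $q\ne v$.
  By Proposition~\ref{prop:ge}\ref{ge:path}, $H$ has an even path $P$ ending at $q^+$, and it suffices to find one in $H'$.
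  If $P$ avoids $x$ and $y$, then $P$ itself will do.
  Otherwise, let $s$ be the last node of $P$ in $\{x,y\}$, let $s'$ be its successor, and let $Q$ be the part of $P$ from $s'$ on.
  The path $Q$ lies in $H'$, and all its nodes are covered by $M$.

  Suppose first that $ss'\in M$.
  Then $s$ is covered by $M$, and its predecessor on $P$ is in $D(H)$.
  But $y$ is missed in Rule~I and has no neighbor in $D(H)$ in Rule~II, so $s=x$.
  Now $z,x,Q$ is an even path in $H'$.

  Suppose next that $ss'\notin M$.
  Then $s\in D(H)$, so Rule~I was applied.
  If $v$ was colored, then $s=y$ because $v$ was unreached, and $s'$ is the plus node of a neighbor having the old color of $v$.
  If $v$ was a hub, then $s'$ is the plus node of a port; this port is not $u$, since on $P$ the node $u^+$ would be followed by its mate $x$.
  In both cases, $s'$ is the plus node of a neighbor of $v$ whose color differs from $c(u)$.
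  So $ys'$ is an edge of $H'$ of type~\ref{e:diff}, and $y,Q$ is an even path in $H'$.

  Thus reached vertices remain reached.
  After Rule~I, the new plus node $y$ is missed by $M$, so $v$ is reached.
  Finally, if Rule~II creates a hub, then its ports $r$ and $u$ were already reached, and the even path $r^+,y,w^+$ shows that $w$ is now reached too.
  This proves~\eqref{eq:inv}.
\end{proof}

\subsection{Certifying optimality}

\begin{proof}[Proof of Proposition~\ref{prop:correct}]
  When the algorithm returns, neither rule applies.
  Since Rule~I does not apply, \eqref{eq:twins} places both nodes of every hub in $A$.
  Since Rule~II does not apply either, $A$ is closed.
  By Propositions~\ref{prop:bound} and~\ref{prop:ge}\ref{ge:tight}, every packing has size at most
  $f(A)-(n-k)=|M|-(n-k)=|\cP|$.
\end{proof}

The right-hand side of~\eqref{eq:mader} is the kind of bound that appears in Mader's min-max theorem.
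We have not used that theorem; the algorithm itself produces a tight bound of this form.

\section{Complexity}\label{sec:complexity}

\begin{lemma}\label{lem:twice}
  In one phase, each non-terminal is relabeled at most twice.
\end{lemma}

\begin{proof}
  Only unreached vertices are relabeled, so by Lemma~\ref{lem:keep} a reached vertex keeps its color and stays reached for the rest of the phase.
  In particular, a vertex recolored by Rule~I is not relabeled again.
  After Rule~II relabels $v$, the node now named $v^-$ is adjacent to $u^+$, where $u$ is reached, and this remains so until $v$ is next relabeled.
  Rule~II requires $v^-$ to have no neighbor in $D$, so the next relabeling of $v$, if any, is by Rule~I.
\end{proof}

\begin{proposition}\label{prop:time}
  Algorithm~\ref{alg:main} stops after $O(mnk)$ time and uses $O(m)$ space.
\end{proposition}

\begin{proof}
  Every phase except the last enlarges $\cP$, so there are at most $\lfloor k/2\rfloor+1$ phases.
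  By Lemma~\ref{lem:twice}, a phase has at most $2(n-k)+1$ iterations.
  An iteration builds $H$, runs at most two searches as in Proposition~\ref{prop:search}, and makes at most $n$ exchanges, all in $O(m)$ time and space.
  The augmentation and the two conversions in a phase also take $O(m)$ time and space.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:correct} and~\ref{prop:time}.

\end{document}
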